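\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\cPF}{cPF}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\doff}{doff}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\SSYT}{SSYT}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hhat}{\hat{\mathfrak{h}}}
\newcommand{\hb}{\bar{\mathfrak{h}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ht}{\widetilde{H}}

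\title{Shuffle theorem for products of elementary symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Kim--Oh shuffle theorem for torus links from $e_{(1^k)}[-MX^{m,n}]\cdot1$ to $e_\lambda[-MX^{m,n}]\cdot1$ for every partition $\lambda$. The formula shows that this symmetric function becomes Schur positive after division by $(1-t)^{\iota(\lambda)}$, where $\iota(\lambda)$ counts the cells of $\lambda$ below the diagonal. Kim and Oh asked for a positive expression with the exponent $\ell(\lambda)-1$. We obtain one when $\lambda_3\le1$, and we prove that Schur positivity with that exponent is false in general, for every slope. In fact, for every slope the exponent $\iota(\lambda)$ is asymptotically optimal among partitions with bounded parts. For $\nabla e_\lambda$ it is optimal for all $\lambda$ up to a factor $O(\log^2|\lambda|)$.
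\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Fix coprime positive integers $m,n$ and put $M=(1-q)(1-t)$. Each symmetric function $f$ determines an element $f[-MX^{m,n}]$ of the elliptic Hall algebra \cite{BS12,BHMPS23}, and this algebra acts on symmetric functions. We study
\[
F_\lambda=F^{m,n}_\lambda:=e_\lambda[-MX^{m,n}]\cdot1 .
\]
For $n=1$ this is $\nabla^me_\lambda$.

Two extreme cases are understood. For $\lambda=(k)$, the rational shuffle theorem of Mellit \cite{Mel21}, which extends the theorem of Carlsson and Mellit \cite{CM18}, writes $F_\lambda$ as a sum over parking functions. For $\lambda=(1^k)$, Kim and Oh \cite[Theorem 1.1]{KO26} proved the conjecture of Gorsky--Mazin--Vazirani and Wilson \cite{GMV17,Wil23}:
\begin{equation}\label{eq:KO}
F_{(1^k)}=(1-t)^k\sum_{\pi^\bullet\in\cPF^k_{m,n}}q^{\stat(\pi^\bullet)}t^{\area(\pi^\bullet)}x^{\pi^\bullet}.
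\end{equation}
In both cases $F_\lambda/(1-t)^{\ell(\lambda)-1}$ is Schur positive. Kim and Oh posed the problem of finding a positive expression for this quotient for every $\lambda$ \cite[Section 5.4, Problem (2)]{KO26}. Their sequel \cite{KO26b} treats the differently normalized functions $e_\lambda[-X^{m,n}]\cdot1$.

Our first theorem covers all partitions. Its case $\lambda=\emptyset$ is \eqref{eq:KO}, and its case $\lambda=(k)$, $s=0$ is the rational shuffle theorem. The notation is explained in Section~\ref{sec:pre}.

\begin{thm}\label{thm:main}
For every partition $\lambda$ and every $s\ge0$,
\[
F_{(\lambda,1^s)}=(1-t)^s\sum_{T\in\SSYT(\lambda)}\psi_T(q)\sum_{\pi^\bullet\in\cPF^{\sh(T),s}_{m,n}}
q^{\stat(\pi^\bullet)+\doff_{\sh(T)}(\pi^\bullet)}\,t^{\area(\pi^\bullet)}x^{\pi^\bullet}.
\]
\end{thm}

For nonempty $\lambda$, let $N_{m,n}(\lambda)$ be the least $N\ge0$ such that $F_\lambda/(1-t)^N$, expanded as a power series in $t$, is Schur positive. Positivity for $N$ implies positivity for $N+1$. Put
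\[
\iota(\lambda)=\sum_{i\ge1}\min(\lambda_i,i-1).
\]

\begin{corollary}\label{cor:pos}
We have
\begin{equation}\label{eq:pos}
\frac{F_\lambda}{(1-t)^{\iota(\lambda)}}=\sum_{T\in\SSYT(\lambda)}\frac{\psi_T(t)}{(1-t)^{\iota(\lambda)}}\sum_{\pi^\bullet\in\cPF^{\sh(T),0}_{m,n}}
t^{\stat(\pi^\bullet)+\doff_{\sh(T)}(\pi^\bullet)}\,q^{\area(\pi^\bullet)}x^{\pi^\bullet}.
\end{equation}
Each $\psi_T(t)/(1-t)^{\iota(\lambda)}$ lies in $\mathbb N[[t]]$, and each inner sum is Schur positive. Moreover
\[
\ell(\lambda)-1\le N_{m,n}(\lambda)\le\iota(\lambda).
\]
The two bounds agree exactly when $\lambda_3\le1$, and then \eqref{eq:pos} solves the problem of Kim and Oh.
\end{corollary}

One would like to replace $\iota(\lambda)$ by $\ell(\lambda)-1$ for all $\lambda$. This is impossible, and for bounded parts it is the upper bound that is asymptotically correct.

\begin{thm}\label{thm:sharp}
Fix $m,n$, an integer $A\ge1$ and $\varepsilon>0$. Let $\lambda\vdash k$ satisfy $\lambda_1\le A$, with $k$ sufficiently large. If $0\le N\le(1-\varepsilon)k$, then for some $j$ the series $\langle F_\lambda,h_{kn-j}e_j\rangle/(1-t)^N$ has a negative coefficient. Consequently
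\[
N_{m,n}(\lambda)\sim\iota(\lambda)\sim|\lambda|\qquad\text{as }|\lambda|\to\infty\text{ with }\lambda_1\le A .
\]
\end{thm}

For example $N_{m,n}(a^\ell)\sim a\ell$ as $\ell\to\infty$. So the exponent $k$ in \eqref{eq:KO} generalizes to the size of $\lambda$ and not to its length. For $(m,n)=(1,1)$ we also have bounds that allow large parts and that rule out even monomial positivity.

\begin{thm}\label{thm:nabla}
Suppose that $\nabla e_\lambda/(1-t)^N$ has nonnegative monomial coefficients, where $N\ge0$.
\begin{enumerate}
\item[(a)] If $\lambda=(2^\ell)$ and $\ell\ge140$, then $N>\ell-1$.
\item[(b)] If $\lambda=(a^\ell)$ and $a$ is sufficiently large in terms of $\ell$, then $N\ge\lfloor(\ell-1)^2/4\rfloor$.
\item[(c)] If $|\lambda|\ge2$, then $N\ge c\,\iota(\lambda)/\log^2|\lambda|$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{thm}

Since $\iota(\lambda)\le\binom{\ell(\lambda)}2$, part (b) shows that the largest exponent needed for $\ell$ parts has order exactly $\ell^2$. It also shows that the problem of Kim and Oh already fails for six parts.

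\subsection{Connection to Knot Homology}
Galashin and Lam \cite{GL23} attach to a monotone curve $C$ a link $L_C$, a symmetric function $F_C$, and a superpolynomial $F_C[v-v^{-1}]$. They ask when the superpolynomial, divided by $(1-t)^{\ell-1}$ for an $\ell$-component link, is the Poincar\'e series of the Khovanov--Rozansky homology of $L_C$. This is known for triangular Coxeter knots \cite{CGHM24} and for torus links \cite{KO26}. Up to normalization, $F_\lambda$ is the function of the curve made of consecutive almost linear segments with displacements $(\lambda_im,\lambda_in)$. The components of the corresponding link are cables of $T(m,n)$.

\begin{corollary}\label{cor:link}
Fix $m,n$ and $a\ge2$. For all large $\ell$, the coefficient of some power of $v$ in $F_{(a^\ell)}[v-v^{-1}]/(1-t)^{\ell-1}$ contains terms of both signs. Hence this series is not the Poincar\'e series of the homology of the corresponding link.
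\end{corollary}

\subsection{Main Ideas: Hall--Littlewood Expansions and Roots of Unity}
The case $s=0$ of Theorem~\ref{thm:main} is a short combination of Macdonald's tableau formula for Hall--Littlewood polynomials, an expansion of Haglund, Morse and Zabrocki \cite{HMZ12}, and Mellit's theorem. Expansions in the functions $C_\alpha$ have recently been used for other positivity questions in \cite{QZ26,GKQZ26}. The passage to general $s$ rests on one commutator among the operators of \cite{KO26}.

Most of the work is in the lower bounds. Positivity of $F_\lambda/(1-t)^N$ bounds $F_\lambda$ at complex values of $q,t$ in terms of its value at $q=t=1$. We show that $F_\lambda$ is too large when $q$ and $t$ are both near $-1$. For $\nabla$ we use Tesler's identity \cite{GHT99} at staircase partitions. For general slopes we use a degree bound, the maximum principle, and an evaluation at roots of unity. That evaluation is a version of the Rosso--Jones cabling formula \cite{RJ93}, which we derive in the form needed.

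\section{Preliminaries}\label{sec:pre}

\subsection{Symmetric functions}
We use the notation of \cite{Mac95}, plethystic brackets, and $\Exp[X]=\sum_ih_i[X]$. Following \cite{HMZ12,BGLX16}, set
\[
\mathbf C_af=(-q)^{1-a}f\Big[X+\frac{q^{-1}-1}{z}\Big]\Exp[zX]\Big|_{z^a},
\qquad C_\alpha=\mathbf C_{\alpha_1}\cdots\mathbf C_{\alpha_r}\cdot1 .
\]

Let $\SSYT(\lambda)$ be the set of semistandard tableaux of content $\lambda$ and arbitrary shape. For such a tableau $T$, let $T^{<c}$ be the shape formed by the entries smaller than $c$, and let $m_j(T^{<c})$ be the number of its rows of length $j$. Define
\[
\psi_T(q)=\prod_{(c,j)}\big(1-q^{m_j(T^{<c})}\big),
\]
where the product is over pairs with $j\ge1$ such that $c$ occurs in column $j+1$ but not in column $j$.

The Hall--Littlewood polynomial $P_\mu(X;q)$ equals $\sum_{\sh(T)=\mu}\psi_T(q)x^T$, summed over semistandard tableaux of any content \cite[III (5.11$'$)]{Mac95}. If $Q'_\mu$ denotes the dual basis for the Hall inner product, it follows that
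\begin{equation}\label{eq:HL}
e_\lambda=\sum_{T\in\SSYT(\lambda)}\psi_T(q)\,\omega Q'_{\sh(T)} .
\end{equation}
By \cite[Theorem 5.6]{HMZ12}, for a partition $\mu=(\mu_1,\dots,\mu_r)$,
\begin{equation}\label{eq:HMZ}
\omega Q'_\mu=\sum_{\beta^{(1)}\models\mu_1,\ \dots,\ \beta^{(r)}\models\mu_r}q^{\sum_j(j-1)\ell(\beta^{(j)})}\,C_{(\beta^{(r)},\dots,\beta^{(1)})}.
\end{equation}

Let $\Ht_\kappa$ be the modified Macdonald polynomial, and put $B_\kappa=\sum_{(i,j)\in\kappa}q^{j-1}t^{i-1}$. Write $\nabla'$ for the operator $(-1)^d\nabla$ in degree $d$. Tesler's identity \cite[Theorem I.2]{GHT99} can be written as
\begin{equation}\label{eq:tesler}
\nabla'\big(\Exp[-X/M]\,\Ht_\kappa[X+1]\big)=\Exp\big[X(1-MB_\kappa)/M\big].
\end{equation}

\subsection{Elliptic Hall algebra}\label{subsec:EHA}
We use the description of the action given in \cite{BGLX16}. Let $\Q_{0,1}$ be multiplication by $-e_1$, and let $\Q_{1,0}f=f[X+M/z]\Exp[-zX]|_{z^0}$. For $u,v\ge1$ one has recursively
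\begin{equation}\label{eq:Q}
\Q_{u,v}=\tfrac1M[\Q_{c,d},\Q_{a,b}],
\end{equation}
for suitable primitive vectors $(a,b),(c,d)\in\mathbb N^2$ with sum $(u,v)$ and $ad-bc=\gcd(u,v)$.

Put $\xi=1/(qt)$ and $g_r=h_r[(\xi-1)X]/(1-\xi)$. Write a homogeneous $f$ of degree $k$ as a polynomial in the $g_r$, replace each $g_r$ by $\Q_{rm,rn}$, and apply the result to $1$. This gives $(-1)^{k(n+1)}f[-MX^{m,n}]\cdot1$.

Two consequences will be used. First, $F_\lambda$ is symmetric in $q$ and $t$. Second, $g_r$ is a polynomial in $\xi$ and the power sums, in which $p_r$ has coefficient $-(1+\xi+\dots+\xi^{r-1})/r$. Hence the coefficients expressing $e_\lambda$ in the $g_r$ are rational functions of $\xi$ with no pole at $\xi=0$ or $\xi=1$. At $\xi=1$ we have $g_r=-p_r$.

Mellit's theorem \cite{Mel21} states that for $\alpha\models k$, the function $C_\alpha[-MX^{m,n}]\cdot1$ is the sum of $q^{\operatorname{dinv}}t^{\area}x^\pi$ over the $(km,kn)$-parking functions $\pi$ whose path meets the diagonal exactly at the points $(\alpha_1+\dots+\alpha_i)(m,n)$, $i\ge0$. The sum over the labelings of one path is a monomial in $q,t$ times an LLT polynomial. So this function is Schur positive \cite{GH07}.

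\subsection{Cyclic parking functions}
We recall the definitions of \cite{KO26}. A \emph{cyclic $(m,n)$-parking function} is a lattice path with $n$ north steps and $m$ east steps, together with positive integer labels $f(\mathsf N)$ on its north steps $\mathsf N$. It begins with a north step at a point $(-a,0)$ with $a\ge0$, and it stays weakly above the line $my=nx$. In its $(m,n)$-periodic extension the labels must increase strictly up each vertical run. We call it \emph{grounded} if $a=0$.

Let $\cPF^k_{m,n}$ be the set of $k$-tuples $\pi^\bullet=(\pi^{(1)},\dots,\pi^{(k)})$ of these. The monomial $x^{\pi^\bullet}$ records the labels, and $\area(\pi^\bullet)$ is the total number of full cells between the paths and the line. For the path $\pi^{(i)}$, the cell with southeast corner $(x,y)$ has content $k(my-nx)+i-1$. A north step $\mathsf N$ has the content of the cell on its left, and an east step $\mathsf E$ has the content of the cell below it. Then
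\begin{align*}
\stat(\pi^\bullet)={}&\tfrac{(mk-1)(nk-1)+k-1}2-\#\{(\mathsf N,\mathsf E):\cont\mathsf N<\cont\mathsf E\}\\
&-\#\{(\mathsf N,\mathsf N'):0<\cont\mathsf N'-\cont\mathsf N<km,\ f(\mathsf N)\ge f(\mathsf N')\}.
\end{align*}
Write $\pi\prec\pi'$ if, for $1\le i\le n$, the $(i+1)$st north step of the periodic extension of $\pi'$ either lies strictly to the left of the $i$th north step of $\pi$, or lies directly above it and has a weakly smaller label.

\begin{definition}
Let $\mu=(\mu_1,\dots,\mu_r)\vdash k$. Cut $\{1,\dots,k\}$ into consecutive intervals $I_r,\dots,I_1$, in this order, with $|I_j|=\mu_j$. Let $\cPF^{\mu,s}_{m,n}$ consist of the $\pi^\bullet\in\cPF^{k+s}_{m,n}$ such that $\pi^{(i)}\nprec\pi^{(i+1)}$ for $1\le i<k$, and $\pi^{(\min I_j)}$ is grounded for every $j$. Following \cite{HMZ12}, put
\[
\doff_\mu(\pi^\bullet)=\sum_j(j-1)\,\#\{i\in I_j:\pi^{(i)}\text{ is grounded}\}.
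\]
\end{definition}

The skeleton $z(\pi^\bullet)$ is the product of one variable $z_{i,j,l}$ for each north step, where $i$ is its row, $j$ is the area of its path in that row, and $l$ is its label. Let $\Omega$ be the specialization $z_{i,j,l}\mapsto t^jx_l$. The operator $\h_a$ is defined by
\[
\h_a\cdot z(\tau^\bullet)=\sum_{\pi^{(1)}\prec\dots\prec\pi^{(a)}}q^{\stat(\tau^\bullet,\pi^\bullet)-\stat(\tau^\bullet)}z(\tau^\bullet,\pi^\bullet).
\]
It splits as $\h_a=\hb_a+\hhat_a$, according as $\pi^{(1)}$ is grounded or not, with $\hhat_0=1$ and $\hb_0=0$. Let $\hat H=\sum_a\hhat_ay^a$ and $\bar H=\sum_a\hb_ay^a$, and define operators $\cc_a$ by
\[
\mathcal C:=\sum_{a\ge1}(-1)^{a-1}\cc_ay^a=\hat H^{-1}\bar H,\qquad \cc_\alpha=\cc_{\alpha_r}\cdots\cc_{\alpha_1}.
\]
Thus $\cc_a$ is the Hessenberg determinant $\det([\hhat_1,\dots,\hhat_{a-1},\hb_a])$ of \cite{KO26}. We quote three results from that paper.

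\begin{enumerate}
\item[(K1)] \cite[(4.1), (4.2)]{KO26} Each of the three families $\h_a$, $\hhat_a$, $\hb_a$ is commutative, and
$q(\hhat_b\hb_1-\hb_{b+1})=\hb_1\hhat_b-\hb_{b+1}$.
\item[(K2)] \cite[Corollary 3.8, Lemma 5.1, Example 5.2]{KO26} For $\alpha\models k$ we have $\cc_\alpha\cdot1=\sum q^{\stat(\pi^\bullet)}z(\pi^\bullet)$. The sum is over the $k$-tuples with $\pi^{(i)}\nprec\pi^{(i+1)}$ for all $i$ whose grounded entries are exactly those in positions $1,1+\alpha_1,1+\alpha_1+\alpha_2,\dots$. Moreover $\Omega(\cc_\alpha\cdot1)=C_\alpha[-MX^{m,n}]\cdot1$.
\item[(K3)] \cite[Section 5.3]{KO26} For any polynomial $w$ in these operators, $\Omega(w\,\hhat_1\cdot1)=t\,\Omega(\h_1w\cdot1)$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Multiplication by $e_1$}

\begin{lem}\label{lem:comm}
For $a\ge1$ we have $[\hhat_1,\cc_a]=(1-q)\cc_{a+1}$.
\end{lem}

\begin{proof}
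Expanding $[\h_1,\h_b]=0$ and using (K1) gives
\[
[\hhat_1,\hb_b]=[\hhat_b,\hb_1]=(1-q)(\hhat_b\hb_1-\hb_{b+1}),
\]
which also holds for $b=0$. Hence $[\hhat_1,\bar H]=(1-q)(\hat H\hb_1-y^{-1}\bar H)$. Multiply on the left by $\hat H^{-1}$, which commutes with $\hhat_1$. We get $[\hhat_1,\mathcal C]=(1-q)(\hb_1-y^{-1}\mathcal C)$. Now compare coefficients of $y^a$.
\end{proof}

\begin{proposition}\label{prop:append}
For every composition $\alpha$, possibly empty, and every $s\ge0$,
\[
(e_1^sC_\alpha)[-MX^{m,n}]\cdot1=(1-t)^s\,\Omega(\h_1^s\cc_\alpha\cdot1).
\]
\end{proposition}

\begin{proof}
The case $s=0$ is (K2). The definition of $\mathbf C_a$ gives $e_1\mathbf C_af=\mathbf C_a(e_1f)+(1-q)\mathbf C_{a+1}f$ and $e_1=\mathbf C_1\cdot1$. Writing $\epsilon_i$ for the $i$th unit vector, we obtain
\[
e_1C_\alpha=C_{(\alpha,1)}+(1-q)\sum_{i=1}^{\ell(\alpha)}C_{\alpha+\epsilon_i}.
\]
Since $\hb_1=\cc_1$, Lemma~\ref{lem:comm} gives the parallel identity
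\[
\h_1\cc_\alpha-\cc_\alpha\hhat_1=\cc_{(\alpha,1)}+(1-q)\sum_{i=1}^{\ell(\alpha)}\cc_{\alpha+\epsilon_i}.
\]
If the claim holds for $s$, then
\[
(e_1^{s+1}C_\alpha)[-MX^{m,n}]\cdot1=(1-t)^s\,\Omega\big(\h_1^s(\h_1\cc_\alpha-\cc_\alpha\hhat_1)\cdot1\big).
\]
By (K3), the right side equals $(1-t)^{s+1}\Omega(\h_1^{s+1}\cc_\alpha\cdot1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand $e_\lambda$ by \eqref{eq:HL} and \eqref{eq:HMZ}, multiply by $e_1^s$, and apply Proposition~\ref{prop:append}. By (K2), $\Omega(\h_1^s\cc_\beta\cdot1)$ enumerates the tuples whose first $|\lambda|$ entries are as in (K2) and whose last $s$ entries are arbitrary. As $\beta=(\beta^{(r)},\dots,\beta^{(1)})$ runs over the compositions in \eqref{eq:HMZ}, these tuples run once over $\cPF^{\mu,s}_{m,n}$. The number of grounded entries in $I_j$ is $\ell(\beta^{(j)})$, so the exponent in \eqref{eq:HMZ} is $\doff_\mu$.
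\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
Equation \eqref{eq:pos} is the case $s=0$ of Theorem~\ref{thm:main} with $q$ and $t$ exchanged. The inner sums are Schur positive by \eqref{eq:HMZ} and Mellit's theorem.

Suppose $(c,j)$ contributes a factor to $\psi_T$. The row containing $c$ in column $j+1$ has length exactly $j$ in $T^{<c}$. Since $T^{<c}$ has at most $c-1$ rows and $c$ occurs $\lambda_c$ times, each $c$ contributes at most $\min(\lambda_c,c-1)$ factors. So $\psi_T(t)$ is a product of at most $\iota(\lambda)$ factors $1-t^i$ with $i\ge1$. This proves the upper bound.

For the lower bound, let $k=|\lambda|$. The unique $(km,kn)$-Dyck path of largest area has a single vertical run and meets the diagonal only at its ends. The term $C_{(k)}$ occurs in \eqref{eq:HMZ} only for $\mu=(k)$, and the one-row tableau has $\psi_T=(1-q)^{\ell(\lambda)-1}$. So the coefficient of the highest power of $t$ in $F_\lambda$ is a power of $q$ times $(1-q)^{\ell(\lambda)-1}e_{kn}$. By $q,t$-symmetry, $F_\lambda/(1-t)^N$ has a negative monomial coefficient whenever $N<\ell(\lambda)-1$.

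Finally, each row $i\ge2$ contributes at least $1$ to $\iota(\lambda)$, and it contributes more exactly when $i\ge3$ and $\lambda_i\ge2$.
\end{proof}

\begin{example}\label{ex:222}
The upper bound is not always attained. For $\lambda=(2,2,2)$ we have $\iota(\lambda)=3$, and only one tableau has three factors in $\psi_T$, namely the one with rows $1123$ and $23$. The three tableaux of shape $(4,2)$ contribute $(1-t)^3+(1-t^2)+(1-t)$. Dividing by $(1-t)^2$ gives $3+2t+3t^2+3t^3+\cdots$. Hence $N_{m,n}(2,2,2)=2$ for all $m,n$.
\end{example}

At $q=1$ only the tableau whose $c$th row consists of $c$'s survives in \eqref{eq:HL}. Therefore
\begin{equation}\label{eq:q1}
F_\lambda|_{q=1}=\prod_c\ \sum_Pt^{\area(P)}e_{\operatorname{run}(P)},
\end{equation}
where $P$ runs over the $(\lambda_cm,\lambda_cn)$-Dyck paths and $\operatorname{run}(P)$ lists the lengths of the vertical runs of $P$. The next observation converts positivity into an inequality.

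\begin{lem}\label{lem:triangle}
Let $G\in\mathbb Z[q,t]$ satisfy $G(1,t)\in\mathbb N[t]$, and suppose that $G/(1-t)^N$ has nonnegative coefficients. If $|q|=1$ and $|t|=\rho<1$, then
\[
|G(q,t)|\le\Big(\frac{1+\rho}{1-\rho}\Big)^NG(1,1).
\]
\end{lem}

\begin{proof}
The triangle inequality gives $|G(q,t)|/|1-t|^N\le G(1,\rho)/(1-\rho)^N$, and $G(1,\rho)\le G(1,1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nabla}}

In this section $F=\nabla e_\lambda$, $k=|\lambda|$, and $S=\sum_c\binom{\lambda_c+1}2$.

\subsection{An inequality for staircases}

\begin{lem}\label{lem:eval}
For every partition $\kappa$,
\[
\prod_ch_{\lambda_c}[1-MB_\kappa]=\big\langle F[X+1],\,\Ht_\kappa[1-MX]\big\rangle .
\]
\end{lem}

\begin{proof}
Consider the pairing $(f,g)=\langle f,g[-MX]\rangle$. The $\Ht_\mu$ are orthogonal for it, so $\nabla'$ is self-adjoint. Also $(f,\Exp[-XY/M])=f[Y]$, and multiplication by $\Exp[-X/M]$ is adjoint to $f\mapsto f[X+1]$. Pair both sides of \eqref{eq:tesler} with $e_\lambda$. The left side gives $(-1)^k(F[X+1],\Ht_\kappa[X+1])$. The right side gives $e_\lambda[MB_\kappa-1]=(-1)^kh_\lambda[1-MB_\kappa]$.
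\end{proof}

For $r\ge1$ and $0<\rho<1$, define
\[
G_{r,a}(\rho)=\frac{\prod_{i=1}^r(1+\rho^iy)}{\prod_{i=0}^r(1-\rho^iy)}\bigg|_{y^a}.
\]
Discarding the numerator, we see that for $0\le b\le a$,
\begin{equation}\label{eq:G}
G_{r,a}(\rho)\ge h_b(1,\rho,\dots,\rho^r)\ge\rho^{rb}\binom{r+b}b .
\end{equation}

\begin{proposition}\label{prop:key}
Suppose that $F/(1-t)^N$ has nonnegative monomial coefficients. Then for all $r$ and $\rho$, with $j=\binom{r+1}2$,
\[
\prod_cG_{r,\lambda_c}(\rho)\le j!\,(8S)^j\Big(\frac{1+\rho}{1-\rho}\Big)^N .
\]
\end{proposition}

\begin{proof}
Take $\kappa=(r,r-1,\dots,1)$ in Lemma~\ref{lem:eval}. Then
\[
1-MB_\kappa=\sum_{i=0}^rq^{r-i}t^i-\sum_{i=1}^rq^{r+1-i}t^i .
\]
At $(q,t)=(-1,-\rho)$ the left side of Lemma~\ref{lem:eval} is therefore $\pm\prod_cG_{r,\lambda_c}(\rho)$. We bound the right side.

At $q=t=1$ we have $\nabla e_a=e_a[(a+1)X]/(a+1)$ \cite{GH96}. Comparing monomial coefficients,
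\[
(\nabla e_a)[X+1]=\sum_i\frac1{a+1}\binom{a+1}{i+1}e_i[(a+1)X]\le\sum_i\Big(\frac a2\Big)^i\frac{(a+1)^ih_1^i}{i!}.
\]
By \eqref{eq:q1}, $F[X+1]\le\exp(Sh_1)$ coefficientwise at $q=t=1$. So $\langle F[X+1],h_\mu\rangle\le S^{|\mu|}$ there.

For $g=\sum g_\mu h_\mu$ with complex coefficients, put $\|g\|=\sum|g_\mu|S^{|\mu|}$. This norm is submultiplicative. Each $\langle F[X+1],h_\mu\rangle$ is zero or a monomial coefficient of $F$. So Lemma~\ref{lem:triangle} gives, at $(q,t)=(-1,-\rho)$,
\[
|\langle F[X+1],g\rangle|\le\Big(\frac{1+\rho}{1-\rho}\Big)^N\|g\| .
\]

Newton's identity gives $\|p_i\|\le(2^i-1)S^i$, and hence $\|p_i[1-MX]\|\le1+4(2^i-1)S^i\le(8S)^i$. The Schur coefficients of $\Ht_\kappa$ lie in $\mathbb N[q,t]$ \cite{Hai01}, and $\Ht_\kappa=h_1^j$ at $q=t=1$. So if $\Ht_\kappa=\sum_\mu\chi_\mu p_\mu/z_\mu$, then $|\chi_\mu|\le j!$ for $|q|,|t|\le1$. Since $\sum_{\mu\vdash j}1/z_\mu=1$, we conclude that $\|\Ht_\kappa[1-MX]\|\le j!(8S)^j$.
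\end{proof}

\subsection{Choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:nabla}]
(a) Take $r=2$ and $\rho=1/2$. Then $G_{2,2}(\rho)=29/8$ and $S=3\ell$. If $N\le\ell-1$, Proposition~\ref{prop:key} gives $(29/24)^\ell\le2(24\ell)^3$. At $\ell=140$ the left side exceeds $3\cdot10^{11}$ and the right side is below $8\cdot10^{10}$. Their ratio increases for larger $\ell$.

(b) We may assume $\ell\ge3$. Take $r=\lfloor(\ell-1)/2\rfloor$ and $\rho=1-1/a$. By \eqref{eq:G}, $G_{r,a}(\rho)\ge4^{-r}a^r/r!$. Since $S\le\ell a^2$, Proposition~\ref{prop:key} gives $a^{r\ell}\le C\,a^{r(r+1)}(2a)^N$, where $C$ depends only on $\ell$. For large $a$ this forces $N\ge r(\ell-1-r)=\lfloor(\ell-1)^2/4\rfloor$.

(c) Put $\sigma(r)=\sum_c\min(\lambda_c,r)$ and $L=36\log k$. For $1\le r\le k$ take $\rho=1-1/(4r)$, so that $\rho^r\ge3/4$. By \eqref{eq:G}, $G_{r,a}(\rho)\ge(3/2)^{\min(a,r)}$. Also $j\le r^2$, $8jS\le k^7$ and $(1+\rho)/(1-\rho)\le k^4$. So Proposition~\ref{prop:key} gives
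\begin{equation}\label{eq:sigma}
\sigma(r)\le\tfrac L2(N+r^2).
\end{equation}
Let $d$ be the side of the Durfee square of $\lambda$, and let $\sigma=\sigma(d)$. Then $\sigma\ge d^2$ and $\sigma\ge\iota(\lambda)$. We claim that $N\ge\iota(\lambda)/(2L^2)$.

This is trivial if $\ell(\lambda)=1$. Otherwise $N\ge1$ by the proof of Corollary~\ref{cor:pos}, which settles the case $\sigma<L^2$. Assume $\sigma\ge L^2$, so that $\sigma/d\ge\sqrt\sigma\ge L$. Take $r=\min(d,\lfloor\sigma/(dL)\rfloor)\ge1$. Then $\sigma(r)\ge r\sigma/d\ge Lr^2$, so \eqref{eq:sigma} gives $N\ge\sigma(r)/L$. Finally $r\ge d/(2L)$, and so $\sigma(r)\ge\sigma/(2L)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Fix an integer $R\ge2$. For $\lambda\vdash k$, define the Laurent polynomial
\begin{equation}\label{eq:Theta}
\Theta_\lambda(q,t)=F_\lambda[1-t^{-R}]=\sum_{j=0}^{kn}(-t^{-R})^j\langle F_\lambda,h_{kn-j}e_j\rangle .
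\end{equation}
We show that its degree in $t$ is only linear in $k$, and that it grows at least like a constant times $(R/A)^k$ at a suitable root of unity.

\subsection{Finitely many variables}
Let $Z=z_1+\dots+z_R$ and $\Delta=\prod_{i<j}(z_j-z_i)$, and let $\tau_i$ be the shift $z_i\mapsto qz_i$. The substitution $f\mapsto f[(1-t^{-1})Z]$ carries $\Q_{0,1}$ to multiplication by $-(1-t^{-1})Z$. It carries $\Q_{1,0}$ to Macdonald's operator
\begin{equation}\label{eq:Mac}
t^R+(1-t)\sum_{i=1}^R\prod_{j\ne i}\frac{z_i-tz_j}{z_i-z_j}\,\tau_i .
\end{equation}
To see this, expand $\Exp[-z(1-t^{-1})Z]=\prod_i(1-zz_i)/(1-zz_i/t)$ in partial fractions. At the pole $z=t/z_i$, adding $M/z$ to $(1-t^{-1})Z$ replaces $z_i$ by $qz_i$. Note that $\Theta_\lambda$ is the value of $F_\lambda[(1-t^{-1})Z]$ at $z_i=t^{1-i}$.

\begin{lem}\label{lem:deg}
The degree of $\Theta_\lambda$ in $t$ is at most $kmR$.
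\end{lem}

\begin{proof}
Measure the degree of a rational function by its order of growth at $t=\infty$. The operator \eqref{eq:Mac} raises degrees by at most $R$, while $\Q_{0,1}$ and $1/M$ do not raise them. By \eqref{eq:Q}, $\Q_{rm,rn}$ raises degrees by at most $rmR$. The coefficients of $e_\lambda$ in the $g_r$ have no pole at $\xi=0$, so they have degree at most $0$. The substitution $z_i=t^{1-i}$ does not raise degrees either.
\end{proof}

Put $V_i=z_i^n\tau_i^m$ and $\phi_a(y_1,\dots,y_R)=e_a[(1-q)(y_1+\dots+y_R)]$, and let $\phi_\lambda=\prod_c\phi_{\lambda_c}$.

\begin{lem}\label{lem:RJ}
At $t=q^{-1}$, up to a sign and a power of $q$,
\[
\Delta\cdot F_\lambda[(1-q)Z]=\phi_\lambda(V_1,\dots,V_R)\,\Delta .
\]
\end{lem}

\begin{proof}
Put $Y_i=q^{-R}\tau_i$. At $t=q^{-1}$, the operator \eqref{eq:Mac} equals $q^{-R}-(1-q)\Delta^{-1}(\sum_iY_i)\Delta$. We claim that, with $g=\gcd(u,v)$,
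\[
\Delta\,\Q_{u,v}\,\Delta^{-1}=-(1-q^g)\,q^{(uv+u+v-g)/2}\sum_iz_i^vY_i^u ,
\]
apart from the additive constant when $(u,v)=(1,0)$. This holds for $(1,0)$ and $(0,1)$. It propagates through \eqref{eq:Q}, because $M=-(1-q)^2/q$ and
\[
[z_i^dY_i^c,\,z_i^bY_i^a]=q^{bc}(1-q^{ad-bc})\,z_i^{b+d}Y_i^{a+c}.
\]
In particular $\Delta\Q_{rm,rn}\Delta^{-1}=-(1-q^r)\sum_iU_i^r$, where $U_i=q^{(mn+m+n-1)/2}z_i^nY_i^m$. Since $g_r=-p_r$ at $\xi=1$, the element $e_\lambda$ acts as $\pm\phi_\lambda(U_1,\dots,U_R)$. Finally, $U_i$ is a fixed power of $q$ times $V_i$, and $\phi_\lambda$ is homogeneous.
\end{proof}

\subsection{Roots of unity}
Let $K>\max(R,mn)$ be an odd prime. Put $q=\zeta=-e^{\pi\sqrt{-1}/K}$, a primitive $K$th root of unity. Exponents of $\zeta$, including fractions, are read in $\mathbb F_K$. For an $R$-subset $W=\{w_1,\dots,w_R\}$ of $\mathbb F_K$, write $\zeta^W=(\zeta^{w_1},\dots,\zeta^{w_R})$ and
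\[
\wt(W)=\zeta^{-\sum_iw_i^2/(2mn)}\,\Delta(\zeta^{W/m})\,\Delta(\zeta^{W/n}).
\]
This is nonzero and does not depend on the ordering of $W$.

\begin{lem}\label{lem:gauss}
There is $c_0>0$, independent of $\lambda$, such that
\[
|\Theta_\lambda(\zeta,\zeta^{-1})|=c_0\Big|\sum_W\wt(W)\,\phi_\lambda(\zeta^W)\Big| .
\]
\end{lem}

\begin{proof}
In one variable, $V^vz^b=\zeta^{mn\binom v2+mbv}z^{b+nv}$. Let $\gamma=\sum_{w\in\mathbb F_K}\zeta^{-w^2/(2mn)}$, a Gauss sum of modulus $\sqrt K$. Completing the square in $w$ shows that
\[
(V^vz^b)\big|_{z=\zeta^x}=\gamma^{-1}\zeta^{-\frac{mnv}2-\frac{mb^2}{2n}-\frac{nx^2}{2m}}\sum_{w\in\mathbb F_K}\zeta^{\,wv-\frac{w^2}{2mn}+\frac{wb}n+\frac{wx}m}.
\]
Apply this to each row of $\Delta=\det(z_i^b)_{1\le i\le R,\,0\le b<R}$, with $x=i-1$. Since $\phi_\lambda$ is homogeneous, the value of $\phi_\lambda(V_1,\dots,V_R)\Delta$ at $z_i=\zeta^{i-1}$ is $\gamma^{-R}$ times a root of unity times
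\[
\sum_{w\in\mathbb F_K^R}\phi_\lambda(\zeta^w)\,\zeta^{-\sum_iw_i^2/(2mn)}\,\zeta^{\sum_i(i-1)w_i/m}\,\Delta(\zeta^{w/n}).
\]
Terms with a repeated coordinate vanish. Summing over the orderings of each subset $W$ produces the factor $\Delta(\zeta^{W/m})$. Now use Lemma~\ref{lem:RJ}, and divide by $\Delta(1,\zeta,\dots,\zeta^{R-1})\ne0$.
\end{proof}

Call $W$ an \emph{arc} if $\zeta^W$ consists of $R$ consecutive points among the $K$th roots of unity on the circle. There are $K$ arcs, and they are the translates of any one of them.

\begin{lem}\label{lem:arc}
Fix $R$ and $A$. If $K$ is large enough, then for each $1\le a\le A$ the maximum of $|\phi_a(\zeta^W)|$ is attained exactly at the arcs, and it is at least $(R/A)^a$.
\end{lem}

\begin{proof}
We have $\sum_a\phi_az^a=\prod_i(1+y_iz)/(1+qy_iz)$. Put
\[
H_q(\theta)=\big|\phi_a\big(e^{\sqrt{-1}\theta_1},\dots,e^{\sqrt{-1}\theta_R}\big)\big|^2 .
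\]
This function is invariant under permutations and under adding a constant to all $\theta_i$. Hence, uniformly for $|q|=1$ and $\sum\theta_i=0$,
\[
H_q(\theta)=H_q(0)-b_q\sum_{i<j}(\theta_i-\theta_j)^2+O(|\theta|^3),
\]
where $b_q$ is continuous in $q$.

At $q=-1$, every monomial of degree $a$ has a positive coefficient in $\phi_a$. So $H_{-1}$ is maximal exactly where all $y_i$ are equal. Writing $H_{-1}$ as a positive combination of cosines also shows that $b_{-1}>0$.

Let $K\to\infty$, so that $\zeta\to-1$. Arcs approach the locus where all $y_i$ are equal, and $H_\zeta\to H_{-1}$ uniformly. Therefore any maximizing set approaches this locus too. Write it as $\{e^{2\pi\sqrt{-1}\,n_i/K}\}$ with distinct integers $n_i$ whose differences are $o(K)$. Its value is
\[
H_\zeta(0)-(1+o(1))\,b_\zeta(2\pi/K)^2\sum_{i<j}(n_i-n_j)^2 .
\]
The last sum is smallest exactly for consecutive integers. Otherwise it exceeds its minimum by a factor greater than $1$ that is independent of $K$. So for large $K$ every maximizer is an arc, and all arcs give the same value.

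The maximum of $|\phi_a|$ tends to the coefficient of $z^a$ in $((1+z)/(1-z))^R$. This series dominates $e^{2Rz}$ coefficientwise, so the limit is at least $(2R)^a/a!\ge(2R/A)^a$.
\end{proof}

\begin{proposition}\label{prop:large}
Fix $R$ and $A$, and take $K$ as in Lemma~\ref{lem:arc}. There is $c_1>0$ such that $|\Theta_\lambda(\zeta,\zeta^{-1})|\ge c_1(R/A)^k$ whenever $\lambda\vdash k$, $\lambda_1\le A$, and $k$ is large.
\end{proposition}

\begin{proof}
Fix an arc $W_0$. Replacing $W_0$ by $W_0+x$ multiplies its term in Lemma~\ref{lem:gauss} by $\zeta^{-Rx^2/(2mn)+\beta x}$, for some $\beta\in\mathbb F_K$ independent of $x$. Since $K\nmid R$, the sum of these factors over $x$ has modulus $\sqrt K$. So the arcs contribute a total of modulus $\sqrt K\,|\wt(W_0)|\,|\phi_\lambda(\zeta^{W_0})|$.

By Lemma~\ref{lem:arc}, there is $\eta<1$ such that $|\phi_\lambda(\zeta^W)|\le\eta^{\ell(\lambda)}|\phi_\lambda(\zeta^{W_0})|$ for each of the finitely many other $W$. As $\ell(\lambda)\ge k/A$, these terms are negligible for large $k$. Finally $|\phi_\lambda(\zeta^{W_0})|\ge(R/A)^k$.
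\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that every $\langle F_\lambda,h_{kn-j}e_j\rangle/(1-t)^N$ has nonnegative coefficients. By \eqref{eq:q1}, at $q=t=1$ the function $F_\lambda$ is a sum of at most $2^{k(m+n)}$ products $e_\alpha$ of degree $kn$. For each of them, $\sum_j\langle e_\alpha,h_{kn-j}e_j\rangle=2^{\ell(\alpha)}\le2^{kn}$.

Take $\rho=1-1/R$, so that $\rho^{-R}\le4$. Lemma~\ref{lem:triangle} and \eqref{eq:Theta} give
\[
\max_{|t|=\rho}|\Theta_\lambda(\zeta,t)|\le4^{kn}\,2^{k(m+2n)}\,(2R)^N .
\]
By Lemma~\ref{lem:deg}, $t^{-kmR}\Theta_\lambda(\zeta,t)$ is a polynomial in $t^{-1}$. The maximum principle therefore gives
\[
|\Theta_\lambda(\zeta,\zeta^{-1})|\le\rho^{-kmR}\max_{|t|=\rho}|\Theta_\lambda(\zeta,t)|\le2^{k(3m+4n)}(2R)^N .
\]
Comparing with Proposition~\ref{prop:large}, we obtain for large $k$
\[
\frac Nk\ge\frac{\log(R/A)-(3m+4n)\log2}{\log(2R)}+\frac{\log c_1}{k\log(2R)} .
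\]
Choose $R$ so that the first term exceeds $1-\varepsilon/2$. Then $N>(1-\varepsilon)k$ for all large $k$, which is the first assertion.

Each $h_{kn-j}e_j$ is a sum of Schur functions, so $N_{m,n}(\lambda)>(1-\varepsilon)k$. Corollary~\ref{cor:pos} gives $N_{m,n}(\lambda)\le\iota(\lambda)\le k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:link}]
We have $F_\lambda[v-v^{-1}]=\sum_j(-1)^jv^{kn-2j}\langle F_\lambda,h_{kn-j}e_j\rangle$, and $\ell-1\le k/2$ for $\lambda=(a^\ell)$. By Theorem~\ref{thm:sharp}, some $\langle F_\lambda,h_{kn-j}e_j\rangle/(1-t)^{\ell-1}$ has a negative coefficient. By \eqref{eq:q1}, the specialization of this series at $q=1$ is nonnegative, so it also has a positive coefficient.
\end{proof}

\subsection{Further study}
We have not determined $N_{m,n}(\lambda)$ exactly for every $\lambda$, and Example~\ref{ex:222} shows that it can be smaller than $\iota(\lambda)$. The following questions remain open.
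\begin{enumerate}
\item The equality $N_{m,n}(\lambda)=\ell(\lambda)-1$ always holds for two parts and can fail for six. Does it always hold for three, four or five parts?
\item The maximum of $N_{1,1}(\lambda)$ over partitions with $\ell$ parts lies between $\lfloor(\ell-1)^2/4\rfloor$ and $\binom\ell2$. What is its leading constant?
\item When $\lambda_3\le1$, does \eqref{eq:pos} compute the Khovanov--Rozansky homology of the corresponding link?
\end{enumerate}

\end{document}
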